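\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}

\begin{document}
\title{Specht modules of maximal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The VIGRE conjecture predicts that the complexity of a Specht module in characteristic $p$ is the $p$-weight of its partition, unless the partition is built from $p\times p$ squares. In this article, we prove that the complexity is the $p$-weight whenever the displaced beads on different runners of the abacus are sufficiently separated. We deduce that in every block of weight $w\geq 2$, a proportion of at least $w^{-C}$ of the Specht modules have complexity $w$, where $C$ depends only on $p$. In particular, the conjecture holds for at least a proportion $n^{-C}$ of all partitions of $n$. The results are valid for every prime.
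\end{abstract}

\maketitle

\section{Introduction}

Specht modules are among the most explicit modules for the symmetric groups, yet their basic homological invariants in characteristic $p$ are hard to compute. One such invariant is the complexity, introduced by J. Alperin and L. Evens \cite{AE}, which can be read from the rank varieties of J. Carlson \cite{JC}. D. Hemmer and D. Nakano \cite{HN} determined it for Young modules. The complexity of the Specht module $S^\lambda$ is at most the $p$-weight $w$ of $\lambda$. In 2004, the VIGRE algebra group at the University of Georgia conjectured that it equals $w$ unless $\lambda$ is a $(p\times p)$-partition, that is, unless all parts of $\lambda$ and all their multiplicities are divisible by $p$. Hemmer \cite{DH} showed that, for odd $p$, these partitions are indeed exceptions. He posed the remaining direction as \cite[Problem 5.1]{DH}.

That direction holds when the character of $S^\lambda$ has height zero, and so when $w<p$. K. J. Lim has verified it for certain partitions with at most $p$ parts \cite{L1} and for hook partitions \cite{L2}. He has also verified it for Specht modules with abelian vertices when $p$ is odd or $\lambda$ is $2$-regular \cite{L3}, and in this case $\lambda$ must be a $p^2$-core. These families are very small. With J. Olsson's count of characters of height zero \cite{JO}, they account for at most $\exp(O(\log^2n))$ of the $\exp(\Theta(\sqrt n))$ partitions of $n$.

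In this article, we prove the conjecture for a class of partitions which, up to a polynomial factor, is as large as the set of all partitions. The same is true inside each block. The class is defined by a condition on the abacus, and no hypothesis is made on the dimension of $S^\lambda$. We do not prove the whole conjecture, and our method does not give a positive proportion of the partitions of $n$.

The proof has three steps. First, we replace a generic shifted unit acting on $S^\lambda$ by an operator $\partial+\beta$ on a module for a general linear group. The operator depends on a diagonal matrix, but its definition makes sense in any basis. Secondly, we compute the homology of $\partial$ in terms of movements of beads. Thirdly, we pass to a basis in which the matrix is a companion matrix. In this basis a weight argument shows that an extremal homology class survives the perturbation by $\beta$.

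Several ingredients have earlier sources. The $p$-complex given by $\partial$ is the exterior power analogue of those of A. Troesch \cite{AT} (see also \cite{To}). Operators such as $\partial+\beta$ occur in the support theory of A. Suslin, E. Friedlander and C. Bendel \cite{SFB}. Our movements of beads are the ribbon tableaux of A. Lascoux, B. Leclerc and J.-Y. Thibon \cite{LLT}, and Lemma \ref{L:pieri} is a modular form of their Pieri rule. M. Cha{\l}upnik \cite{MC} has studied related extension groups. The use of companion matrices is modelled on B. Kostant's slice \cite{BK}.

The article is arranged as follows. In \S\ref{S:prelim}, we collect what we need on rank varieties, the abacus and general linear groups. The main results are stated in \S\ref{S:main} and proved in \S\ref{S:proofs}. We give two applications in \S\ref{S:app}, one of them to vertices, and close with some questions in \S\ref{S:ques}.

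\section{Preliminaries}\label{S:prelim}

Our references for this section are \cite{DB,GJ,JK,Ja}. Throughout, $F$ is a field of characteristic $p>0$. Complexity is unchanged by field extension, so we take $F$ to be algebraically closed. All modules are finite dimensional.

\subsection{Rank varieties}
Let $u$ be an operator on a vector space $M$ with $u^p=0$. We say that $M$ is \emph{free over $u$} if it is a free $F[u]/(u^p)$-module. For $1\leq e\leq p-1$, let
$$H_e(M,u)=\ker u^e/\im u^{p-e}.$$
These spaces vanish if $M$ is free over $u$.

\begin{lem}[{\cite[Lemma 6.4]{JC}, \cite[\S5.8]{DB}}]\label{L:carlson}
Let $M$ be a module for $F[X_1,\ldots,X_m]/(X_1^p,\ldots,X_m^p)$ and let $J$ be the radical of this algebra. Suppose that $u,u'\in J\setminus J^2$ and $u-u'\in J^2$. Then $M$ is free over $u$ if and only if it is free over $u'$.
\end{lem}

Let $E_w\subseteq\sym{n}$ be generated by $w$ disjoint $p$-cycles $g_1,\ldots,g_w$. The rank variety $V^\#_{E_w}(M)$ of an $F\sym{n}$-module $M$ consists of $0$ and those $\alpha\in F^w$ for which $M$ is not free over $\sum_i\alpha_i(g_i-1)$. It is closed in $F^w$, and its dimension is a lower bound for the complexity of $M$ \cite{AE,JC}. A block of weight $w$ has defect groups of $p$-rank $w$, so its modules have complexity at most $w$. Thus a module $M$ in such a block has complexity $w$ whenever $V^\#_{E_w}(M)=F^w$.

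\subsection{The abacus}\label{sS:abacus}
Let $\lambda$ be a partition of $n$ with $p$-core $\kappa$ and $p$-weight $w$. Put $\rho=(n-1,\ldots,1,0)$. The abacus display of $\lambda$ has $n$ beads, whose positions are the entries of $\lambda+\rho$. The runners are the residue classes modulo $p$. Sliding the beads along their runners to the smallest available positions gives the display of $\kappa$.

We name each bead by its position $y$ in the display of $\kappa$. Its position in the display of $\lambda$ is then
$$z(y)=y+p\,\ell(y)$$
for some $\ell(y)\geq0$. The bead is \emph{displaced} if $\ell(y)>0$. The non-zero numbers $\ell(y)$ on a given runner are the parts of the corresponding component of the $p$-quotient of $\lambda$, and $\sum_y\ell(y)=w$.

A \emph{schedule} $T$ for $\lambda$ is a sequence of $w$ steps leading from the display of $\kappa$ to that of $\lambda$. At each step, some beads (possibly none) simultaneously \emph{move}, each increasing its position by $p$, while the others \emph{stay}. No two beads may occupy the same position after any step. Beads on one runner keep their order, so the bead $y$ moves $\ell(y)$ times. The \emph{weight} of $T$ is $\gamma=(\gamma_1,\ldots,\gamma_w)$, where $\gamma_\tau$ beads move at step $\tau$.

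A \emph{crossing} is a pair of beads together with a step at which they exchange their order. At a crossing, one of the two beads moves and the other stays. A crossing is a \emph{return} if it restores the order which the two beads have in $\kappa$. Let $r(T)$ be the number of returns, and let $s$ be the number of pairs of beads whose orders in $\kappa$ and in $\lambda$ differ. Then
\begin{equation}\label{Eq:cross}
\text{$T$ has exactly $s+2r(T)$ crossings.}
\end{equation}

If the $m$th move of a bead takes place at step $\tau$, its \emph{delay} is $\tau-m$. Let $\delta(T)$ be the sum of the delays of all moves. There is a unique schedule $T_0$ with $\delta(T_0)=0$, in which the bead $y$ moves at steps $1,\ldots,\ell(y)$. The difference between the positions of any two beads is monotone in $T_0$, so $r(T_0)=0$. We write $\nu$ for the weight of $T_0$. If $T$ has weight $\gamma$, then
\begin{equation}\label{Eq:delay}
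\delta(T)=\sum_\tau\tau\gamma_\tau-\sum_\tau\tau\nu_\tau.
\end{equation}

\subsection{General linear groups}\label{sS:GL}
Let $V=F^n$ and $G=\GL(V)$. Let $B$ be the group of lower triangular matrices and $P_k\supset B$ the $k$th minimal parabolic subgroup. For $x\in\mathbb Z^n$, let $F_x$ be the one-dimensional $B$-module of weight $x-\rho$. We write $\nabla(\mu)=\Ind_B^GF_{\mu+\rho}$ and $\Delta(\mu)$ for the induced module and the Weyl module of highest weight $\mu$, and $M^{(1)}$ for the Frobenius twist of $M$. We use the following facts from \cite[II.4--II.6]{Ja}.

\begin{enumerate}
\item[(G1)] The space $\Ext^i_G(\Delta(\lambda),\nabla(\mu))$ is $F$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. Tensor products of modules $\nabla(\mu)$, such as the exterior powers of $V$, have good filtrations.
\item[(G2)] For $\mu$ dominant and $M$ a $G$-module, $R\Ind_B^G(F_{\mu+\rho}\otimes M)\cong\nabla(\mu)\otimes M$. For modules over a parabolic subgroup $P\supseteq B$, the groups $\Ext_P$ and $\Ext_B$ agree.
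\item[(G3)] If $x_k=x_{k+1}$, then $R\Ind_B^{P_k}F_x=0$. If $m=x_{k+1}-x_k>0$, then $R\Ind_B^{P_k}F_x\cong Z[-1]$ for a module $Z$ with weights $x^{j}-\rho$ for $0\leq j<m$. Here $x^{j}$ is obtained from $x$ by replacing $(x_k,x_{k+1})$ with $(x_{k+1}-j,x_k+j)$. If also $m\leq p$, then $Z\cong R\Ind_B^{P_k}F_{x^{0}}$.
\item[(G4)] (Linkage.) If $\Ext^*_B(\Delta(\lambda),F_x)\neq0$, then modulo $p$ the sequence $x$ is a rearrangement of $\lambda+\rho$. If $\mu,\mu'$ are partitions of the same integer and $\nabla(\mu),\nabla(\mu')$ lie in the same block, then $\mu,\mu'$ have the same $p$-core.
\end{enumerate}

By James's kernel intersection theorem \cite[17.18]{GJ}, the space of highest weight vectors $\Hom_G(\Delta(\lambda),V^{\otimes n})$ is isomorphic to $S^\lambda$. Since $\kappa$ is a $p$-core, (G4) shows that a block component of $V^{\otimes|\kappa|}$ is a non-zero direct sum of copies of $\nabla(\kappa)$. Hence
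\begin{equation}\label{Eq:summand}
\Hom_G(\Delta(\lambda),\nabla(\kappa)\otimes V^{\otimes pw})\ \text{ is a direct summand of }\ \operatorname{Res}^{\sym{n}}_{\sym{pw}}S^\lambda.
\end{equation}

Let $\xi$ be an endomorphism of a vector space $W$ with $\xi^p=0$. Then $\varepsilon\mapsto\exp(\varepsilon\xi)=\sum_{j<p}\varepsilon^j\xi^j/j!$ is a homomorphism from the additive group to $\GL(W)$. On a rational $\GL(W)$-module, we write its action as $\sum_{j\geq0}\varepsilon^j\xi^{(j)}$. We have
$$\xi^{(i)}\xi^{(j)}=\binom{i+j}{i}\xi^{(i+j)},\qquad (a\xi)^{(j)}=a^j\xi^{(j)},\qquad (g\xi g^{-1})^{(j)}=g\xi^{(j)}g^{-1}.$$
In particular, $\xi^{(1)}$ and $\xi^{(p)}$ have $p$th power zero. Commuting endomorphisms give commuting operators.

\section{Main results}\label{S:main}

We call the partition $\lambda$ \emph{separated} if
$$|y-y'|+|z(y)-z(y')|\geq 2p^2$$
for all displaced beads $y,y'$ which lie on different runners. There is no condition on two beads of the same runner.

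\begin{thm}\label{T:1}
Let $F$ be a field of characteristic $p>0$ and let $\lambda$ be a separated partition of $p$-weight $w$. Then $V^\#_{E_w}(S^\lambda)=F^w$, and the complexity of $S^\lambda$ is $w$.
\end{thm}

\begin{thm}\label{T:2}
For each prime $p$ there is a constant $C$ with the following property. For every $p$-core $\kappa$ and every $w\geq2$, a proportion of at least $w^{-C}$ of the partitions with $p$-core $\kappa$ and $p$-weight $w$ are separated. Consequently, for every $n\geq 2$, the complexity of $S^\lambda$ is the $p$-weight of $\lambda$ for a proportion of at least $n^{-C}$ of the partitions $\lambda$ of $n$.
\end{thm}

We deduce Theorem \ref{T:1} from a more general criterion.

\begin{thm}\label{T:3}
Let $\lambda$ be a partition of $p$-weight $w$. Suppose that
$$p\,r(T)\leq(p-1)\,\delta(T)$$
for every schedule $T$ for $\lambda$. Then $V^\#_{E_w}(S^\lambda)=F^w$, and the complexity of $S^\lambda$ is $w$.
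\end{thm}

The Specht module of the conjugate partition is $(S^\lambda)^*\otimes\operatorname{sgn}$, which has the same rank varieties as $S^\lambda$. So in Theorems \ref{T:1} and \ref{T:3} it is enough that the conjugate of $\lambda$ satisfies the hypothesis.

\section{Proof of the main results}\label{S:proofs}

We keep the notation of \S\ref{S:prelim} and assume that $w\geq1$. We prove Theorem \ref{T:3} in \S\S\ref{sS:operator}--\ref{sS:perturb}, and then Theorems \ref{T:1} and \ref{T:2}.

\subsection{The operator $\partial+\beta$}\label{sS:operator}
Let $A=F[t]/(t^p)$ and let $U$ be a vector space with basis $f_1,\ldots,f_w$. Put
$$D=\Lambda^{pw}(V\otimes U\otimes A),\qquad X=\Hom_G(\Delta(\lambda),\nabla(\kappa)\otimes D).$$
Both are rational modules for $\GL(U\otimes A)$, and so for its subgroup $\GL(U)$. Both are graded by the degree in $t$, and $\GL(U)$ preserves the grading.

For $a=(a_1,\ldots,a_w)\in F^w$, let $\chi$ be the endomorphism of $U$ with $\chi f_i=a_if_i$. Writing $t$ also for multiplication by $t$ on $A$, we define
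$$\partial=(1\otimes t)^{(1)},\qquad \beta=(\chi\otimes t)^{(p)},\qquad u=\partial+\beta.$$
The operators $\partial$ and $\beta$ commute and have degrees $1$ and $p$, and $u^p=0$. The operator $\partial$ commutes with $\GL(U)$. Both operators commute with the torus of $\GL(U)$ which is diagonal in the basis $f_1,\ldots,f_w$. Let $Y$ be the $(p,\ldots,p)$-weight space of $X$ for this torus, and let $\pr:X\to Y$ be the projection. Thus
$$Y=\Hom_G\big(\Delta(\lambda),\nabla(\kappa)\otimes\Lambda^p(V\otimes A)^{\otimes w}\big)$$
is a module for $\GL(A)^w$.

\begin{prop}\label{P:link}
Let $\alpha\in(F^\times)^w$ and suppose that $a_i^p=\alpha_i^{1-p}$ for all $i$. If $Y$ is not free over $u$, then $\alpha\in V^\#_{E_w}(S^\lambda)$.
\end{prop}

\begin{proof}
Let $t_i$ be multiplication by $t$ on the $i$th copy of $A$. Put $X_i=t_i^{(1)}$ and $X_i'=t_i^{(p)}$. These $2w$ operators commute and have $p$th power zero, so they make $Y$ a module for an algebra as in Lemma \ref{L:carlson}. On $Y$ we have $t_i^{(j)}=0$ for $j>p(p-1)$. For $j=j_0+pj_1$ with $0\leq j_0,j_1<p$, the operator $t_i^{(j)}$ is a scalar multiple of $X_i^{j_0}(X_i')^{j_1}$. Since $\exp(\varepsilon\chi\otimes t)=\prod_i\exp(\varepsilon a_it_i)$, it follows that
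$$u\equiv\sum_i(X_i+a_i^pX_i')\pmod{J^2}.$$
So $Y$ is not free over the right-hand side.

Now conjugate by the element of $\GL(A)^w$ whose $i$th component is the algebra automorphism $t\mapsto\alpha_it$. This multiplies $X_i$ by $\alpha_i$ and $X_i'$ by $\alpha_i^p$. Hence $Y$ is not free over $\sum_i\alpha_i(X_i+X_i')$.

The unit $g=\exp(t)$ of $A$ has order $p$, and $1,g,\ldots,g^{p-1}$ is a basis of $A$. Let the generator $g_i$ of $E_w$ act on $Y$ through multiplication by $g$ on the $i$th copy of $A$. Then $g_i-1=\sum_{j\geq1}t_i^{(j)}\equiv X_i+X_i'$ modulo $J^2$. By Lemma \ref{L:carlson}, $Y$ is not free over $u_\alpha=\sum_i\alpha_i(g_i-1)$.

Decompose $Y$ under the torus of $\GL(A)^w$ which is diagonal in the bases $1,g,\ldots,g^{p-1}$. The $i$th component of a weight is a sequence of $p$ non-negative integers with sum $p$, and $g_i$ rotates this sequence. The only fixed sequence is $(1,\ldots,1)$. Therefore $Y$ is the direct sum of its multilinear weight space $Y_0$ and of $FE_w$-modules, each induced from one of the subgroups $\langle g_j:j\neq i\rangle$. The induced modules are free over $u_\alpha$, because every $\alpha_i$ is non-zero. So $Y_0$ is not free over $u_\alpha$.

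Finally, $Y_0\cong\Hom_G(\Delta(\lambda),\nabla(\kappa)\otimes V^{\otimes pw})$. The $g_i$ act on it as disjoint $p$-cycles of the tensor factors, since the sign of a $p$-cycle is $1$ in $F$. The result follows from (\ref{Eq:summand}).
\end{proof}

\subsection{Some extension groups}
For a rational $G$-module $M$, let
$$\bE^i(M)=\Ext^i_G(\Delta(\lambda),\nabla(\kappa)\otimes M^{(1)}).$$
For a sequence $\gamma$ of $w$ non-negative integers, let $\Lambda^\gamma V=\Lambda^{\gamma_1}V\otimes\cdots\otimes\Lambda^{\gamma_w}V$.

\begin{lem}\label{L:pieri}
The dimension of $\bE^i(\Lambda^\gamma V)$ is the number of schedules for $\lambda$ of weight $\gamma$ with exactly $i$ crossings.
\end{lem}

\begin{proof}
We work in the bounded derived category of $G$-modules. Let $\mu$ be a partition with at most $n$ parts. By (G2), $\nabla(\mu)\otimes(\Lambda^mV)^{(1)}$ is an iterated extension of the objects $R\Ind_B^GF_x$, where $x$ runs over the sequences obtained from $\mu+\rho$ by adding $p$ to $m$ of its entries.

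In such a sequence $x$, if $k<l$ and $x_k<x_l$, then $x_l-x_k<p$. So we may sort $x$ into decreasing order by adjacent interchanges, applying the last part of (G3) each time. If $x$ has a repeated entry, then $R\Ind_B^GF_x=0$. Otherwise $R\Ind_B^GF_x\cong\nabla(\mu^+)[-c]$, where $\mu^++\rho$ is the sorted sequence and $c$ is the number of interchanges. In terms of the abacus, $\mu^+$ is obtained from $\mu$ by one step in which $m$ beads move, and $c$ is the number of crossings in that step.

By repeating this, we see that $\nabla(\kappa)\otimes(\Lambda^\gamma V)^{(1)}$ is an iterated extension of objects $\nabla(\mu)[-c]$, one for each sequence of steps of weight $\gamma$ starting at $\kappa$. Here $\mu$ is the final partition and $c$ is the total number of crossings. By (G1), only the schedules for $\lambda$ contribute to $\bE^*$, each giving one dimension in degree $c$. These degrees have the same parity by (\ref{Eq:cross}), so all connecting maps vanish.
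\end{proof}

\begin{lem}\label{L:leftexact}
For every rational $G$-module $M$, we have $\bE^i(M)=0$ for $i<s$. In particular, $\bE^s$ takes injective maps to injective maps.
\end{lem}

\begin{proof}
Suppose that $x\in\mathbb Z^n$ is a rearrangement of $\lambda+\rho$ modulo $p$. Match the entries of $x$ in each residue class with those of $\lambda+\rho$, preserving their order of occurrence. Let $\inv(x)$ be the number of inversions of the resulting permutation. It depends only on $x$ modulo $p$, and it changes by at most $1$ when two adjacent residues are interchanged. We have $\inv(\lambda+\rho)=0$ and $\inv(\kappa+\rho)=s$.

We claim that $\Ext^i_B(\Delta(\lambda),F_x)\neq0$ implies $i\geq\inv(x)$. We use induction, first on $\sum_kx_k^2$ and then on the number of pairs $k<l$ with $x_k<x_l$. If $x$ is strictly decreasing, then $x=\lambda+\rho$ by (G1) and (G2), and the claim holds.

Otherwise choose $k$ with $x_k\leq x_{k+1}$. By (G2) and (G3), we have $x_k<x_{k+1}$ and $\Ext_B^{i-1}(\Delta(\lambda),F_{x^j})\neq0$ for some $0\leq j<x_{k+1}-x_k$. By (G4), $x^j$ is a rearrangement of $x$ modulo $p$. So its residues are those of $x$, except that the $k$th and $(k+1)$th may be interchanged. If $j>0$, then $x^j$ has a smaller sum of squares than $x$. If $j=0$, it has the same sum of squares and fewer increasing pairs. By induction, $i-1\geq\inv(x^j)\geq\inv(x)-1$. This proves the claim.

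By (G2), $\bE^i(M)=\Ext^i_B(\Delta(\lambda),F_{\kappa+\rho}\otimes M^{(1)})$. The $B$-module $F_{\kappa+\rho}\otimes M^{(1)}$ is filtered by modules $F_x$ with $x\equiv\kappa+\rho$ modulo $p$, so the lemma follows from the claim.
\end{proof}

\subsection{The homology of $\partial$}
The group $\GL(U)$ acts on $\bE^i(\Lambda^w(V\otimes U))$ through its action on $\Lambda^w(V\otimes U)^{(1)}$. For the torus attached to any basis of $U$, the weights are of the form $p\gamma$ with $\sum_\tau\gamma_\tau=w$, and the $p\gamma$-weight space is $\bE^i(\Lambda^\gamma V)$. By Lemma \ref{L:pieri} and (\ref{Eq:cross}), the whole space is zero unless $i=s+2j$ for some $j\geq0$.

\begin{lem}\label{L:homology}
There are integers $d$ and $e\in\{1,p-1\}$ such that $H_e(X,\partial)$ is concentrated in the degrees $d+pj$, and $H_{p-e}(X,\partial)$ in the degrees $d+pj+e-1$, where $j\geq0$. Moreover, as $\GL(U)$-modules,
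$$H_e(X,\partial)_{d+pj}\cong H_{p-e}(X,\partial)_{d+pj+e-1}\cong\bE^{s+2j}(\Lambda^w(V\otimes U)).$$
\end{lem}

\begin{proof}
Let $W=V\otimes U$. A basis of $W$ identifies $\Lambda(W\otimes A)$ with a tensor product of copies of $\Lambda(A)$, on which $\partial$ acts as a derivation. For $0<k<p$, the space $\Lambda^kA$ is a direct summand of $A^{\otimes k}$ and so is free over $\partial$. The spaces $\Lambda^0A$ and $\Lambda^pA$ are one-dimensional, of degrees $0$ and $p(p-1)/2$. A tensor product with a free factor is free.

Hence, for $c\in\{1,p-1\}$, the $\GL(W)$-module $H_c(D,\partial)$ is concentrated in degree $d_0=wp(p-1)/2$ and has the same character as $(\Lambda^wW)^{(1)}$. The latter module is simple, so the two are isomorphic.

For an integer $q$, consider the bounded complex of $G\times\GL(U)$-modules
$$\cdots\longrightarrow D_q\xrightarrow{\ \partial^c\ }D_{q+c}\xrightarrow{\partial^{p-c}}D_{q+p}\xrightarrow{\ \partial^c\ }\cdots$$
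with $D_q$ in cohomological degree $0$. It is exact unless $D_{d_0}$ is one of its terms. If $q=d_0$, its only cohomology is $(\Lambda^wW)^{(1)}$, in degree $0$. As $G$-modules, its terms are direct sums of tensor products of exterior powers of $V$. By (G1), the higher derived functors of $\Hom_G(\Delta(\lambda),\nabla(\kappa)\otimes-)$ vanish on them. Applying this functor therefore gives
$$H_c(X,\partial)_{d_0+pi}\cong\bE^{2i}(\Lambda^wW),\qquad H_{p-c}(X,\partial)_{d_0+pi+c}\cong\bE^{2i+1}(\Lambda^wW)$$
for $c\in\{1,p-1\}$ and all $i$. It also shows that the other homogeneous components of $H_1(X,\partial)$ and $H_{p-1}(X,\partial)$ are zero.

If $s$ is even, take $e=1$ and $d=d_0+ps/2$. If $s$ is odd, take $e=p-1$ and $d=d_0+p(s-1)/2+1$.
\end{proof}

\subsection{The perturbation}\label{sS:perturb}
Suppose that the $a_i$ are distinct. Then the vectors
$$b_\tau=\sum_{i=1}^wa_i^{\tau-1}f_i\qquad(1\leq\tau\leq w)$$
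form a basis of $U$, and $\chi b_\tau=b_{\tau+1}$ for $\tau<w$. We speak of $b$-weights and $f$-weights for the tori attached to the two bases. Let
$$\pi_a:\Lambda^\nu V\longrightarrow\Lambda^w(V\otimes U)\longrightarrow V^{\otimes w}$$
be the inclusion of the space of $b$-weight $\nu$, followed by the projection onto the space of $f$-weight $(1,\ldots,1)$. It is a map of $G$-modules.

\begin{lem}\label{L:injective}
The map $\pi_a$ is injective for all $a$ in a non-empty open subset of $F^w$.
\end{lem}

\begin{proof}
Expanding the $b_\tau$, we find that
$$\pi_a=\sum_\phi\pm\Big(\prod_{i=1}^wa_i^{\phi(i)-1}\Big)\iota_\phi.$$
Here $\phi$ runs over the maps from $\{1,\ldots,w\}$ to itself which take each value $\tau$ exactly $\nu_\tau$ times. The map $\iota_\phi$ sends each factor $\Lambda^{\nu_\tau}V$ to the alternating tensors in the places $\phi^{-1}(\tau)$, so it is injective. Different maps $\phi$ give different monomials. Let $\phi_0$ give the lexicographically largest one, and choose a non-zero maximal minor of $\iota_{\phi_0}$. The corresponding minor of $\pi_a$ is a polynomial in $a$ with non-zero leading coefficient.
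\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Choose $a$ such that the $a_i$ are distinct and non-zero and $\pi_a$ is injective. We show that $Y$ is not free over $u$. This suffices: by Proposition \ref{P:link} and Lemma \ref{L:injective}, the closed set $V^\#_{E_w}(S^\lambda)$ then contains a dense subset of $F^w$.

\smallskip
\emph{Step 1: a filtration.} For $m\geq0$, let $X^{\leq m}$ be the sum of the spaces of $b$-weight $\eta$ in $X$ for which
$$\sum_\tau\tau\eta_\tau\leq p\sum_\tau\tau\nu_\tau+pm.$$
It is a graded direct summand of $X$ as a module for $\partial$. The operator $\beta$ acts on a wedge product of basis vectors as a linear combination of terms, in each of which $\chi\otimes t$ is applied $p$ times altogether. Since $\chi b_\tau$ lies in the span of those $b_{\tau'}$ with $\tau'\leq\tau+1$, we have $\beta X^{\leq m}\subseteq X^{\leq m+1}$.

Let $d$ and $e$ be as in Lemma \ref{L:homology}. We claim that
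\begin{equation}\label{Eq:vanish}
H_{p-e}(X^{\leq m},\partial)_{d+m(p-1)+e}=0\qquad\text{for all $m\geq0$.}
\end{equation}
Suppose not. By Lemma \ref{L:homology}, we have $m(p-1)+1=pj$ for some $j$, and $\bE^{s+2j}(\Lambda^\gamma V)\neq0$ for some $\gamma$ with $\sum\tau\gamma_\tau\leq\sum\tau\nu_\tau+m$. By Lemma \ref{L:pieri}, (\ref{Eq:cross}) and (\ref{Eq:delay}), there is a schedule $T$ with $r(T)=j$ and $\delta(T)\leq m$. Then $p\,r(T)>(p-1)\delta(T)$, contrary to the hypothesis.

\smallskip
\emph{Step 2: an element of $\ker u^e$.} The schedule $T_0$ shows that $\bE^s(\Lambda^\nu V)\neq0$. This space is the part of $H_e(X,\partial)_d$ of $b$-weight $p\nu$. Choose a non-zero class $v$ in it, and represent $v$ by an element $x_0\in\ker\partial^e$ of degree $d$ and $b$-weight $p\nu$. Then $x_0\in X^{\leq0}$.

Write $u^e=\sum_{i\geq0}\theta_i$, where $\theta_i=\binom ei\partial^{e-i}\beta^i$ for $i\leq e$ and $\theta_i=0$ for $i>e$. The operator $\theta_i$ has degree $e+i(p-1)$ and maps $X^{\leq m}$ into $X^{\leq m+i}$. We construct, for each $m\geq1$, an element $x_m\in X^{\leq m}$ of degree $d+m(p-1)$ such that
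$$\sum_{i=0}^m\theta_ix_{m-i}=0.$$
Suppose that $x_0,\ldots,x_{m-1}$ have been found. Put $o_m=\sum_{i=1}^m\theta_ix_{m-i}$. It lies in $X^{\leq m}$ and has degree $d+m(p-1)+e$, and
$$u^e(x_0+\cdots+x_{m-1})=o_m+(\text{terms of higher degree}).$$
Applying $u^{p-e}$ and using $u^p=0$, we get $\partial^{p-e}o_m=0$. By (\ref{Eq:vanish}), there is an $x_m\in X^{\leq m}$ of the required degree with $\partial^ex_m=-o_m$.

Since $X$ is finite dimensional, the sum $x=\sum_mx_m$ is finite. It satisfies $u^ex=0$. As $\pr$ commutes with $u$, we also have $u^e\pr(x)=0$.

\smallskip
\emph{Step 3: $\pr(x)$ is not in $u^{p-e}Y$.} Under the isomorphism of Lemma \ref{L:homology}, the class of $\pr(x_0)$ in $H_e(Y,\partial)_d\cong\bE^s(V^{\otimes w})$ is $\bE^s(\pi_a)(v)$. It is non-zero by Lemma \ref{L:leftexact}, because $\pi_a$ is injective. In particular, $\pr(x_0)$ is the homogeneous term of lowest degree in $\pr(x)$, and $\pr(x_0)\notin\partial^{p-e}Y$.

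Suppose that $\pr(x)=u^{p-e}y$ with $y\in Y$. Choose $y$ so that the degree $q$ of its lowest homogeneous term $y_0$ is as large as possible. If $q+p-e\geq d$, then comparing the terms of degree $d$ gives $\pr(x_0)\in\partial^{p-e}Y$, which is false.

So $q+p-e<d$, and hence $\partial^{p-e}y_0=0$. By Lemma \ref{L:homology}, $H_{p-e}(Y,\partial)$ is zero in degrees below $d$. Thus $y_0=\partial^ey_1$ for some homogeneous $y_1\in Y$. The element $y-u^ey_1$ has the same image as $y$ under $u^{p-e}$, and all its terms have degree greater than $q$. This contradicts the choice of $y$.

Therefore $H_e(Y,u)\neq0$, and $Y$ is not free over $u$.
\end{proof}

\subsection{Separated partitions}

\begin{proof}[Proof of Theorem \ref{T:1}]
We check the hypothesis of Theorem \ref{T:3}. Let $T$ be a schedule. Define the \emph{cost} of a move to be its delay, and the cost of a stay to be the number of moves which that bead has still to make. The total cost of the moves is $\delta(T)$. So is the total cost of the stays, since both totals count the pairs consisting of a stay and a later move of the same bead.

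Define the cost of a crossing to be the sum of the costs of the move and the stay involved in it. Each move or stay is involved in at most $p-1$ crossings. Hence the total cost of all crossings is at most $2(p-1)\delta(T)$.

Consider a return of two beads $y>y'$ at step $\tau$. At this step $y$ makes, say, its $m$th move, while $y'$ stays, having made $m'$ moves. Thus
\begin{equation}\label{Eq:return}
y+p(m-1)<y'+pm'<y+pm.
\end{equation}
Put $k_0=\lfloor(y-y')/p\rfloor$ and $k_1=\lfloor|z(y)-z(y')|/p\rfloor$. By (\ref{Eq:return}), $m'-m=k_0\geq0$. So the two beads are displaced and lie on different runners. Since $\lambda$ is separated, $k_0+k_1\geq2p-2$. It also follows from (\ref{Eq:return}) that
$$k_1\leq(\ell(y)-m)+(\ell(y')-m').$$

As $m'\leq\tau-1$, the move of $y$ costs $\tau-m\geq k_0+1$. The stay of $y'$ costs $\ell(y')-m'$. At the previous crossing of these two beads, $y$ stayed and had made fewer than $m$ moves, so that stay costs at least $\ell(y)-m+1$. The return and the previous crossing therefore cost at least $k_0+k_1+2\geq2p$ together.

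Different returns give disjoint pairs of crossings. Hence $2p\,r(T)\leq2(p-1)\delta(T)$, as required.
\end{proof}

Fix a $p$-core $\kappa$. In its display, take the largest occupied position on each runner, and list these positions as $y_1<\cdots<y_p$. Let $\mu^{(j)}$ be the component of the $p$-quotient of $\lambda$ on the runner of $y_j$. Thus $\ell(y_j-p(i-1))=\mu^{(j)}_i$. The map $\lambda\mapsto(\mu^{(1)},\ldots,\mu^{(p)})$ is a bijection from the partitions with $p$-core $\kappa$ and $p$-weight $w$ to the $p$-tuples of partitions of total size $w$ \cite[\S2.7]{JK}.

\begin{lem}\label{L:nested}
Suppose that, for each $j<p$, the Young diagram $[\mu^{(j)}]$ contains the translate of $[\mu^{(j+1)}]$ by $(2p,2p)$. Then $\lambda$ is separated.
\end{lem}

\begin{proof}
Let $y=y_j-p(i-1)$ and $y'=y_{j'}-p(i'-1)$ be displaced beads with $j<j'$. We may assume that $|y-y'|<2p^2$. Since $y-y'<p(i'-i)$, we have $i<i'+2p$. Therefore
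$$\ell(y)=\mu^{(j)}_i\geq\mu^{(j)}_{i'+2p}\geq\mu^{(j')}_{i'}+2p=\ell(y')+2p,$$
and so $z(y)-z(y')\geq2p^2-|y-y'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
All constants below depend only on $p$. Let $k(m)$ be the number of $p$-tuples of partitions of total size $m$. Let $k'(m)$ be the number of these which are nested, that is, of the form $\pi^{(1)}\supseteq\cdots\supseteq\pi^{(p)}$. The Hardy--Ramanujan formula \cite[Chapter 6]{GA} gives
$$\log k(m)=c\sqrt m+O(\log(m+2)),\qquad c=\pi\sqrt{2p/3}.$$
Nested tuples are plane partitions with at most $p$ rows, so MacMahon's formula \cite[Chapter 11]{GA} gives
$$\sum_mk'(m)q^m=\prod_{i\geq1}(1-q^i)^{-\min(i,p)}.$$
Thus $k'$ is non-decreasing, and the generating function of $k$ is that of $k'$ multiplied by $\prod_{i<p}(1-q^i)^{-(p-i)}$. It follows that $k'(m)\leq k(m)\leq(m+1)^{p(p-1)/2}k'(m)$. So $\log k'(m)$ satisfies the same estimate as $\log k(m)$.

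Let $K$ be a constant, to be chosen shortly, and suppose that $w$ is large. Put
$$L=\lceil K\sqrt w\log w\rceil,\qquad h_j=2p(p-j),\qquad m=w-\sum_{j=1}^p(2Lh_j+h_j^2).$$
Suppose that a nested tuple of size $m$ does not fit in an $L\times L$ square. Then the first row or the first column of $\pi^{(1)}$ is longer than $L$. Deleting that row or column shows that the number of such tuples is at most
$$2m\max_{m'\leq m-L}k(m')\leq\exp\Big(c\sqrt m-\frac{cL}{2\sqrt w}+O(\log w)\Big),$$
where the implied constant is independent of $K$. We fix $K$ so that this is at most $k'(m)/2$ for all large $w$. Since $\sqrt m=\sqrt w-O(\log w)$, at least $k(w)w^{-O(1)}$ nested tuples of size $m$ fit in the square.

Given such a tuple, let $[\mu^{(j)}]$ consist of the nodes $(i,i')$ with $1\leq i,i'\leq L+h_j$ for which
$$i\leq h_j,\quad\text{or}\quad i'\leq h_j,\quad\text{or}\quad(i-h_j,i'-h_j)\in[\pi^{(j)}].$$
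This is a Young diagram of size $|\pi^{(j)}|+2Lh_j+h_j^2$. The tuple $(\mu^{(1)},\ldots,\mu^{(p)})$ has total size $w$, determines the nested tuple, and satisfies the hypothesis of Lemma \ref{L:nested}. This proves the first assertion for large $w$, uniformly in $\kappa$.

Every block contains a separated partition, since a partition with only one displaced bead is separated. So we may enlarge $C$ to cover the remaining $w\geq2$. All partitions of $p$-weight at most $1$ are separated. The second assertion now follows from Theorem \ref{T:1} by summing over the blocks of $\sym{n}$.
\end{proof}

\section{Some applications of the main results}\label{S:app}

Our first application involves only the $p$-quotient, so it holds simultaneously in all blocks of a given weight.

\begin{cor}
Suppose that any two non-zero parts taken from different components of the $p$-quotient of $\lambda$ differ by at least $2p$. Then the complexity of $S^\lambda$ is the $p$-weight of $\lambda$.
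\end{cor}

\begin{proof}
We have $|y-y'|+|z(y)-z(y')|\geq p\,|\ell(y)-\ell(y')|$, so $\lambda$ is separated and Theorem \ref{T:1} applies.
\end{proof}

Lim \cite[Theorem 3.2]{L3} showed that an abelian vertex of $S^\lambda$ is conjugate to $E_w$ when $p$ is odd or $\lambda$ is $2$-regular. For separated partitions, we obtain a lower bound for every vertex, and the regularity assumption can be dropped.

\begin{cor}
Let $\lambda$ be a separated partition of $p$-weight $w$, and suppose that $S^\lambda$ is indecomposable with vertex $Q$. Then $Q$ contains a conjugate of $E_w$. If $Q$ is abelian, it is conjugate to $E_w$.
\end{cor}

\begin{proof}
Suppose that $Q$ contains no conjugate of $E_w$. By Mackey's formula, the restriction of $S^\lambda$ to $E_w$ is a summand of a direct sum of modules induced from proper subgroups. Its rank variety then lies in a finite union of hyperplanes, contrary to Theorem \ref{T:1}.

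We may therefore assume that $E_w\subseteq Q$. Since $Q$ lies in a defect group, it moves only the $pw$ letters moved by $E_w$. The subgroup $E_w$ is its own centralizer in the symmetric group on these letters. So $Q=E_w$ if $Q$ is abelian.
\end{proof}

\section{Some further questions}\label{S:ques}

The constant $2p^2$ comes from a rough count in the proof of Theorem \ref{T:1}. Some condition is necessary. Indeed, suppose that two displaced beads satisfy $0<y-y'<p$ and $\ell(y)=\ell(y')$. Delaying the last move of $y$ by one step then creates a return, and this happens for every non-empty $(p\times p)$-partition.

\begin{ques}
Does the hypothesis of Theorem \ref{T:3} hold whenever $\lambda$ has no such pair of beads?
\end{ques}

We expect a typical partition of a large integer to have many such pairs. The class used in \S\ref{sS:perturb} then need not survive, and another class has to be found.

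\begin{ques}
Is the complexity of $S^\lambda$ equal to the $p$-weight of $\lambda$ for a positive proportion of the partitions of $n$, as $n$ tends to infinity?
\end{ques}

\end{document}
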